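\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title[Global dynamics of the Stuart--Landau model]{Global dynamics of the mean-field Stuart--Landau model above a sharp coupling threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study globally coupled Stuart--Landau oscillators with distributed natural frequencies, and ask whether the classical linear criterion for amplitude death decides the global dynamics. For every even frequency distribution and every coupling $K>2$ we prove that it does: all solutions converge, either to the dead state or to a unique locked state, and the locked state exists exactly when death is linearly unstable. The number $2$ cannot be lowered. Without symmetry, the same count of locked states holds for $K\ge2$. For each $K\in(1,2)$, in contrast, there are open sets of finite populations in which stable death coexists with stable locking.
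\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

\subsection{Formulation of the model and previous work}
Let $(X,\mathbb P)$ be a probability space whose points label the oscillators. Oscillator $x$ has a natural frequency $\omega(x)\in\bbr$ and a complex amplitude $z(t,x)$. The \emph{mean-field Stuart--Landau model} with coupling strength $K$ is the Cauchy problem
\begin{equation}\label{A-1}
\begin{cases}
\dot z=(1-|z|^2+\mi\omega)z+K(Z-z),\quad Z=\displaystyle\int_Xz\,d\mathbb P,\quad t>0,\\
z|_{t=0}=z^0\in L^\infty(X).
\end{cases}
\end{equation}
A population of $N$ oscillators corresponds to $X=\{1,\dots,N\}$ with uniform weights. We write $\mu$ for the law of $\omega$, on which we impose no moment or regularity condition. We assume $K>1$ throughout.

Two kinds of motion are of particular interest. The equilibrium $z=0$ is called \emph{amplitude death}. A \emph{locked state} is a solution $e^{\mi\Omega t}z_*$ with $\Omega\in\bbr$ and $z_*\neq0$; locked states that differ by a constant phase are counted once. Death is \emph{linearly unstable} if the equation
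\begin{equation}\label{A-2}
K\int_\bbr\frac{d\mu(\omega)}{\lambda+K-1-\mi\omega}=1
\end{equation}
has a root with $\re\lambda>0$.

The case $N=2$ was described by Aronson, Ermentrout and Kopell \cite{AEK}. For large populations, Ermentrout \cite{Er} and Mirollo and Strogatz \cite{MS} determined when death is linearly stable. If $\mu$ has an even unimodal density, their condition is $\Lambda<1$, where
\begin{equation}\label{A-3}
\Lambda:=K(K-1)\int_\bbr\frac{d\mu(\omega)}{(K-1)^2+\omega^2}.
\end{equation}
Shiino and Frankowicz \cite{SF} and Matthews, Mirollo and Strogatz \cite{MaS,MMS} combined local analysis with simulations to draw the phase diagram. It shows death and locking at strong coupling, and incoherent, periodic and chaotic regimes at weaker coupling. See \cite{LOA,SPR} for later developments.

The boundary of the death region in this diagram comes from the spectrum at the origin, which gives no information on large solutions. This leaves the following question.

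\begin{question}\label{Q}
If amplitude death is linearly stable, does it attract every solution of \eqref{A-1}? If it is linearly unstable and the coupling is strong, must the population lock?
\end{question}

Hysteresis is known to occur for other couplings, such as the frequency-weighted one in \cite{Bi}. Recent global results concern identical oscillators on networks \cite{CH}, and pairs of oscillators or ensembles with sectorial initial data \cite{MPRT}. We know of no published answer to Question \ref{Q} for large populations with distributed frequencies and arbitrary initial data.

\subsection{Statement of the new results}
Our main theorem answers both parts of Question \ref{Q} for all even distributions, as soon as $K>2$. Convergence and stability refer to the norm of $L^\infty(X)$.

\begin{theorem}\label{T1}
Let $\mu$ be even and let $K>2$.
\begin{enumerate}
\item If $\Lambda\le1$, then death is stable and every solution of \eqref{A-1} converges to $0$.
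\item If $\Lambda>1$, then there is exactly one locked state $z_*$, and it has $\Omega=0$. The circle $\mathcal O=\{e^{\mi\vartheta}z_*:\vartheta\in\bbr\}$ is asymptotically stable, and every solution converges either to $0$ or to $\mathcal O$. For a finite population, Lebesgue almost every solution converges to $\mathcal O$.
\end{enumerate}
\end{theorem}

The theorem covers the uniform, Gaussian and Lorentzian laws, all symmetric multimodal laws, and all symmetric finite populations. For example, for a Lorentzian law of half-width $\gamma$ and $K>2$, death attracts everything if and only if $\gamma\ge1$. The threshold is optimal: for each $K<2$, two oscillators can already have a solution that neither dies nor locks (Remark \ref{R-sharp}).

The static part of Theorem \ref{T1} needs no symmetry.

\begin{theorem}\label{T2}
Let $\mu$ be arbitrary and let $K\ge2$. If death is linearly unstable, then \eqref{A-1} has exactly one locked state. Otherwise it has none.
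\end{theorem}

Below the same threshold, the first part of Question \ref{Q} has a negative answer.

\begin{theorem}\label{T3}
Let $1<K<2$. For every sufficiently large $N$, there is a nonempty open set of frequency vectors $(\omega_1,\dots,\omega_N)$ for which the origin is exponentially stable and there is also an orbitally exponentially stable locked state.
\end{theorem}

Thus, among the couplings $K>1$, hysteresis between death and locking is possible precisely for $K<2$. Section \ref{sec:6} lists the cases of Question \ref{Q} that we do not settle.

The number $2$ enters because the linear part of \eqref{A-1} contracts complex areas when $K>2$. The cubic term can destroy this property for a general pair of solutions, but not for a pair with equal norms. When $\mu$ is even, a solution and its mirror image form such a pair, and this confines the long-time dynamics to a real subspace. There the full nonlinear flow contracts real areas. The principle that area contraction forces convergence is due to Smith \cite{Sm} and was developed by Li and Muldowney \cite{LM}. We prove a version that produces a Lyapunov function, needs no closing lemma, and applies to infinite populations.

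Section \ref{sec:2} collects basic estimates. Sections \ref{sec:3}, \ref{sec:4} and \ref{sec:5} prove Theorems \ref{T2}, \ref{T1} and \ref{T3}, in this order. Appendix \ref{app} contains the determinant inequality used in Section \ref{sec:3}.

\subsection{Notation and conventions}
We put
\[
\av v=\int_Xv\,d\mathbb P,\qquad (v,w)=\av{\bar vw},\qquad \|v\wedge w\|^2=\|v\|^2\|w\|^2-|(v,w)|^2,
\]
where $\|\cdot\|$ is the $L^2$ norm. Other $L^p$ norms are written $\|\cdot\|_p$. A function of the frequency is identified with its composition with $\omega$.

\section{Preliminaries}\label{sec:2}

\subsection{Normalization and symmetries}
Multiply $t$ by $K-1$, divide $\omega$ by $K-1$ and divide $z$ by $\sqrt{K-1}$. Then \eqref{A-1} becomes
\begin{equation}\label{B-1}
\dot z=(-1+\mi\omega-|z|^2)z+q,\qquad q=G\av z,\qquad G=\frac K{K-1}.
\end{equation}
We work with \eqref{B-1} from now on. Note that $K>2$ means $G<2$. The linear part is
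\[
Lv=(-1+\mi\omega)v+G\av v,
\]
and \eqref{A-2} becomes $D(\lambda)=0$, where
\[
D(\lambda)=1-G\Big\langle\frac1{1+\lambda-\mi\omega}\Big\rangle,\qquad \re\lambda>-1.
\]
A zero of $D$ is an eigenvalue of $L$, with eigenvector $(1+\lambda-\mi\omega)^{-1}$. For even $\mu$ we have $D(0)=1-\Lambda$. We use three transformations.
\begin{enumerate}
\item (Phase shift) If $z$ is a solution, so is $e^{\mi\vartheta}z$.
\item (Extra damping) Replacing $-1$ by $-1-\eta$ in \eqref{B-1} replaces $D(\lambda)$ by $D(\lambda+\eta)$. After rescaling, the new equation is again of the form \eqref{B-1}, with gain $G/(1+\eta)$.
\item (Mirror) If $\mu$ is even and $z=z(t,\omega)$ is a solution, so is $z^\sharp(t,\omega)=\overline{z(t,-\omega)}$.
\end{enumerate}

\subsection{Complete solutions}
Duhamel's formula and the contraction principle give a unique solution $\phi_t(z^0)$, and each $\phi_t$ is a smooth map of $L^\infty$. Since $\frac d{dt}|z|\le-|z|-|z|^3+|q|$, solutions are global and
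\[
\|z(t)\|_\infty\le\max\{\|z^0\|_\infty,\sqrt{G-1}\}.
\]
The map $z\mapsto|z|^2z$ is monotone. Hence two oscillators with the same frequency, driven by $q$ and $q'$, satisfy
\begin{equation}\label{B-2}
|z(t)-z'(t)|\le e^{-(t-s)}|z(s)-z'(s)|+\int_s^te^{-(t-\tau)}|q(\tau)-q'(\tau)|\,d\tau .
\end{equation}
We call a solution \emph{complete} if it is defined and bounded on all of $\bbr$. By \eqref{B-2}, a complete solution depends on $x$ only through $\omega(x)$.

\begin{lemma}\label{L-comp}
Let $z_n$ be uniformly bounded solutions on $[-T_n,\infty)$, where $T_n\to\infty$. Then a subsequence converges in $L^\infty$, at every time, to a complete solution.
\end{lemma}
\begin{proof}
We have $|z_n(t+h)-z_n(t)|\le C\min\{1,(1+|\omega|)|h|\}$, so the mean fields $q_n$ are equicontinuous. Along a subsequence, $q_n\to q$ locally uniformly. By \eqref{B-2}, an oscillator of frequency $\omega$ driven by $q$ has a unique bounded motion $z(t,\omega)$ on $\bbr$, and $z_n(t)\to z(t)$ uniformly on $X$. In particular $q=G\av z$.
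\end{proof}

\begin{lemma}\label{L-reg}
There is a constant $M=M(G,\mu)$ such that every complete solution satisfies $|z|+|\omega z|\le M$. Moreover, $z\in C^1(\bbr;L^\infty)$.
\end{lemma}
\begin{proof}
The number $M_0=\sup|z|$ satisfies $M_0+M_0^3\le GM_0$, so $M_0^2\le G-1$. Put $\delta(h)=\sup_t|q(t+h)-q(t)|$. By \eqref{B-2}, $|z(t+h)-z(t)|\le\delta(h)$. Choose $\rho$ with $G\mu(|\omega|>\rho)\le\frac12$. Using the equation for $|\omega|\le\rho$, we obtain
\[
\delta(h)\le\tfrac12\delta(h)+C(1+\rho)|h|.
\]
Thus $\dot z$ is bounded, and therefore so is $\omega z$. The function $v=\dot z$ solves the variational equation
\begin{equation}\label{B-3}
\dot v=Lv-\mathcal Nv,\qquad \mathcal Nv=2|z|^2v+z^2\bar v,
\end{equation}
and $\re(\bar v\mathcal Nv)\ge0$ pointwise. As $|\dot v|\le C(1+|\omega|)$, the function $\dot q$ is uniformly continuous. The argument leading to \eqref{B-2} now gives
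\[
|v(t+h)-v(t)|\le C|h|+\sup_s|\dot q(s+h)-\dot q(s)|.\qedhere
\]
\end{proof}

\subsection{An area inequality}
\begin{lemma}\label{L-area}
Suppose that $\dot v=Lv-a$ and $\dot w=Lw-a'$, where all four functions are bounded on compact time intervals. Then
\[
\frac12\frac d{dt}\|v\wedge w\|^2\le(G-2)\|v\wedge w\|^2-\mathcal R,
\]
where
\[
\mathcal R=\|w\|^2\re(v,a)+\|v\|^2\re(w,a')-\re\Big[\overline{(v,w)}\,\big((a,w)+(v,a')\big)\Big].
\]
\end{lemma}
\begin{proof}
The frequency cancels pointwise from the derivatives of $|v|^2$, $|w|^2$ and $\bar vw$. Integrating these derivatives over $X$, we find
\[
\frac12\frac d{dt}\|v\wedge w\|^2=-2\|v\wedge w\|^2+G\big\|\av vw-\av wv\big\|^2-\mathcal R .
\]
It remains to see that $\|\av vw-\av wv\|\le\|v\wedge w\|$. Under a linear change of the pair $(v,w)$, both sides are multiplied by the modulus of the determinant. So we may take $v,w$ orthonormal, and then the claim is Bessel's inequality $|\av v|^2+|\av w|^2\le1$.
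\end{proof}

\section{Counting the locked states}\label{sec:3}
In this section $\mu$ is arbitrary and $0<G\le2$.

\begin{lemma}\label{L-zero}
If $D$ has a zero with $\re\lambda>0$, then this zero satisfies $\re D'(\lambda)>0$, and $D$ has no other zero in the closed right half-plane.
\end{lemma}
\begin{proof}
Put $u=(1+\lambda-\mi\omega)^{-1}$. Then $\av u=1/G$ and $\re u=(1+\re\lambda)|u|^2$, so
\[
\re D'(\lambda)=G\big\langle2(\re u)^2-|u|^2\big\rangle\ge\frac2G-\frac1{1+\re\lambda}>0.
\]
A second zero $\lambda'$ would give an eigenvector $u'$ independent of $u$. Applying Lemma \ref{L-area} to $e^{\lambda t}u$ and $e^{\lambda't}u'$ yields $\re(\lambda+\lambda')\le G-2\le0$.
\end{proof}

The mean field of a locked state is nonzero, so we can normalize its phase by $q=\sqrt R\,e^{\mi\Omega t}$ with $R>0$. Then $z_*=\sqrt R\,u$, where
\begin{equation}\label{C-1}
u=\frac1{1+\Gamma-\mi(\omega-\Omega)},\qquad \Gamma=R|u|^2.
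\end{equation}
Here $\Gamma$ is the unique nonnegative root of $\Gamma\big((1+\Gamma)^2+(\omega-\Omega)^2\big)=R$, and it depends smoothly on $(R,\omega-\Omega)$. Consequently, locked states are in one-to-one correspondence with the zeros in $\{R>0\}$ of
\[
F(R,\Omega)=1-G\av u .
\]

\begin{proposition}\label{P-jac}
At every zero of $F$ with $R>0$, the Jacobian determinant of the map $(R,\Omega)\mapsto(\re F,\im F)$ is positive.
\end{proposition}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $F(0,\Omega)=D(\mi\Omega)$, the formula
\[
H(\rho+\mi\Omega)=
\begin{cases}
D(\rho+\mi\Omega),&\rho\ge0,\\
F(-\rho,\Omega),&\rho\le0,
\end{cases}
\]
defines a continuous map $H:\bbc\to\bbc$. We have $|u|\le R^{-1/3}$ and $|u|\le|1-\mi(\omega-\Omega)|^{-1}$. By dominated convergence, $H\to1$ at infinity. Hence $H$ has degree zero on large discs.

Suppose first that $D$ has no zero on the imaginary axis. By Lemma \ref{L-zero}, $H$ has at most one zero in the right half-plane, and its index is $+1$. By Proposition \ref{P-jac}, each zero in the left half-plane is isolated and has index $-1$. The indices sum to zero, which proves the theorem in this case.

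Now suppose that $D$ has a zero on the imaginary axis. By Lemma \ref{L-zero}, death is not linearly unstable. If there were a locked state, then by Proposition \ref{P-jac} and the implicit function theorem it would survive a small extra damping $\eta>0$. The damped system has gain $G/(1+\eta)\le2$, and its function $D$ has no zero in the closed right half-plane. This contradicts the first case.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec:4}
In this section $\mu$ is even and $1<G<2$. We put $\gamma=2-G>0$ and
\[
\mathcal H=\{v\in L^2(\mu):v^\sharp=v\}.
\]
The inner product is real on $\mathcal H$, so $\mathcal H$ is a real Hilbert space. By uniqueness, the flow preserves $\mathcal H\cap L^\infty$.

\subsection{Reduction to the real subspace}
\begin{proposition}\label{P-real}
For every complete solution $z$, there is $\vartheta\in\bbr$ such that $e^{-\mi\vartheta}z(t)\in\mathcal H$ for all $t$.
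\end{proposition}
\begin{proof}
Apply Lemma \ref{L-area} with $v=z$, $w=z^\sharp$, $a=|z|^2z$ and $a'=a^\sharp$. The functions $z$ and $z^\sharp$ have the same $L^p$ norms. Therefore $|(v,w)|\le\|z\|^2$, and H\"older's inequality gives $|(a,w)+(v,a')|\le2\|z\|_4^4$. It follows that
\[
\mathcal R\ge2\|z\|^2\|z\|_4^4-\|z\|^2\cdot2\|z\|_4^4=0 .
\]
Hence $\|z\wedge z^\sharp\|(t)\le e^{-\gamma(t-s)}\|z(s)\|^2$ for $s\le t$. Letting $s\to-\infty$, we see that $z^\sharp(t)$ is a unimodular multiple of $z(t)$ for every $t$. Choose $\vartheta_n\in[0,2\pi]$ with $e^{-\mi\vartheta_n}z(-n)\in\mathcal H$. Then $e^{-\mi\vartheta_n}z(t)\in\mathcal H$ for all $t\ge-n$, and any limit point of $(\vartheta_n)$ has the required property.
\end{proof}

\subsection{A Lyapunov function on the real subspace}
Let $z$ be a solution in $\mathcal H$, and let $v,w\in\mathcal H$ solve \eqref{B-3}. The operator $\mathcal N$ is symmetric and nonnegative on $\mathcal H$. By the Cauchy--Schwarz inequality, the term in Lemma \ref{L-area} satisfies
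\[
\mathcal R=\|w\|^2(v,\mathcal Nv)+\|v\|^2(w,\mathcal Nw)-2(v,w)(v,\mathcal Nw)\ge0.
\]
Thus the flow on $\mathcal H$ contracts areas:
\begin{equation}\label{D-1}
\|v\wedge w\|(t)\le e^{-\gamma t}\|v\wedge w\|(0).
\end{equation}
With $M$ as in Lemma \ref{L-reg}, consider the convex symmetric set
\[
\mathcal K=\{z\in\mathcal H:|z|+|\omega z|\le M\}.
\]
Fix $\rho$ with $\mu([-\rho,\rho])>0$, and let $\chi$ be the indicator function of $[-\rho,\rho]$.

\begin{proposition}\label{P-lyap}
There is an even function $V:\mathcal K\to\bbr$, Lipschitz in the $L^2$ norm, such that every complete solution in $\mathcal H$ satisfies
\[
V(z(t_1))-V(z(t_2))=\int_{t_1}^{t_2}\|\chi\dot z\|^2dt .
\]
\end{proposition}
\begin{proof}
The operator $Tv=\chi(\mi\omega v+G\av v)$ is bounded on $\mathcal H$. Along solutions,
\begin{equation}\label{D-2}
\|\chi\dot z\|^2=(Tz,\dot z)-\frac d{dt}U(z),\qquad U(z)=\Big\langle\chi\Big(\frac{|z|^2}2+\frac{|z|^4}4\Big)\Big\rangle .
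\end{equation}
We show that the first term on the right is also a time derivative. The antisymmetric form $\mathsf b(v,w)=(Tv,w)-(Tw,v)$ satisfies $|\mathsf b(v,w)|\le C\|v\wedge w\|$.

\smallskip
\noindent$\bullet$ Step A (A path functional). Let $c:[0,1]\to\mathcal K$ be piecewise $C^1$ in $L^\infty$. Put $\Phi(\tau,s)=\phi_\tau(c(s))$ and
\[
I_c(\tau)=\int_0^1(T\Phi,\Phi_s)\,ds,\qquad J(c)=I_c(0)+\int_0^\infty\!\!\int_0^1\mathsf b(\Phi_\tau,\Phi_s)\,ds\,d\tau .
\]
Since $\omega c(s)$ is bounded, $\|\Phi(h,s)-\Phi(0,s)\|_\infty\le Ch$ for small $h$. The flow is Lipschitz, so $\Phi_\tau$ is bounded on compact time intervals. Both $\Phi_\tau$ and $\Phi_s$ solve \eqref{B-3}. By \eqref{D-1}, $\|\Phi_\tau\wedge\Phi_s\|\le Ce^{-\gamma\tau}\|c'(s)\|$. Hence $J$ is well defined, and
\begin{equation}\label{D-3}
|J(c)|\le C\int_0^1\|c'(s)\|\,ds .
\end{equation}
Also, $J$ is additive under concatenation and changes sign under reversal of the path.

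\smallskip
\noindent$\bullet$ Step B (Closed paths). Let $c$ be closed. Integration by parts in $s$ gives $I_c'(\tau)=\int_0^1\mathsf b(\Phi_\tau,\Phi_s)\,ds$. This is legitimate because only frequencies $|\omega|\le\rho$ are differentiated twice. Thus $J(c)=\lim_{\tau\to\infty}I_c(\tau)$. The same computation for the surface $\Psi(r,s)=\phi_\tau(r\,c(s))$, $0\le r\le1$, gives
\[
I_c(\tau)=\int_0^1\!\!\int_0^1\mathsf b(\Psi_r,\Psi_s)\,ds\,dr .
\]
By \eqref{D-1}, the right side is $O(e^{-\gamma\tau})$. Therefore $J(c)=0$.

\smallskip
\noindent$\bullet$ Step C (Conclusion). Let $-W(z)$ be the value of $J$ on the segment from $0$ to $z$. By Step B, $J(c)=W(c(0))-W(c(1))$ for every path. The function $W$ is even because the flow is odd, and it is Lipschitz by \eqref{D-3}. A piece of a complete solution is an admissible path by Lemma \ref{L-reg}. For such a path $\Phi_s$ is parallel to $\Phi_\tau$, so $J(c)=\int(Tz,\dot z)\,dt$. By \eqref{D-2}, the function $V=W+U$ has the required properties.
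\end{proof}

\subsection{Convergence and stability}
\begin{proof}[Proof of Theorem \ref{T1}]
We first identify the equilibria. Since $\mu$ is even, the zeros of $D$ are symmetric about the real axis. By Lemma \ref{L-zero}, a zero with positive real part is real, is the only zero in $[0,\infty)$, and has $D'>0$. As $D(+\infty)=1$, death is linearly unstable if and only if $D(0)<0$, that is, $\Lambda>1$.

By Theorem \ref{T2}, there is one locked state if $\Lambda>1$ and none otherwise. By Proposition \ref{P-real}, its mean field stays on a fixed line through the origin, so $\Omega=0$. We may take $z_*\in\mathcal H$. The equilibria in $\mathcal H$ are then $0$ and, if $\Lambda>1$, the pair $\pm z_*$.

\smallskip
\noindent$\bullet$ Step A (Complete solutions). Let $z$ be a complete solution in $\mathcal H$. If $V(z(t))$ is constant, then $\chi\dot z=0$. The equation for $|\omega|\le\rho$ then shows that $q$ is constant, and by \eqref{B-2}, $z$ is an equilibrium. In general $V(z(t))$ is monotone and bounded. Hence $V$ is constant along every limit of translates $z(t_n+\cdot)$ with $t_n\to\pm\infty$. By Lemma \ref{L-comp} and continuity, $z(t)$ converges to equilibria as $t\to\pm\infty$, and
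\begin{equation}\label{D-4}
V(z(-\infty))>V(z(+\infty))\quad\text{unless $z$ is constant.}
\end{equation}
If $\Lambda\le1$, let $\mathcal E=\{0\}$. If $\Lambda>1$, let $\mathcal E=\{0\}$ when $V(0)\le V(z_*)$, and let $\mathcal E=\mathcal O$ otherwise. Since $V$ is even, \eqref{D-4} and Proposition \ref{P-real} imply the following for an arbitrary complete solution.
\begin{enumerate}
\item[(a)] If it tends to $\mathcal E$ as $t\to-\infty$, then it is constant.
\item[(b)] If both of its limits lie in $\{0\}$, or both lie in $\mathcal O$, then it is constant.
\end{enumerate}

\smallskip
\noindent$\bullet$ Step B (The set $\mathcal E$ is stable). Suppose not. Then there are $\delta>0$, which we take smaller than $\|z_*\|_\infty$ if $\Lambda>1$, and solutions $z_n$ with the following properties: $\operatorname{dist}(z_n(0),\mathcal E)\to0$, and $\operatorname{dist}(z_n(t_n),\mathcal E)>\delta$ at a first integer time $t_n$. Since $\mathcal E$ consists of equilibria, $t_n\to\infty$. By Lemma \ref{L-comp}, a subsequence of $z_n(t_n+\cdot)$ converges to a complete solution. Its distance from $\mathcal E$ is at least $\delta$ at time $0$, and at most $\delta$ at all negative integer times. So it tends to $\mathcal E$ as $t\to-\infty$ and is not constant. This contradicts (a).

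\smallskip
\noindent$\bullet$ Step C (Arbitrary solutions). By Lemma \ref{L-comp}, the limit set of any solution is nonempty, compact, and a union of complete solutions. If it meets $\mathcal E$, then the solution converges to $\mathcal E$ by Step B. When $\Lambda\le1$, Step A shows that this is always the case, which proves (1).

Let $\Lambda>1$. If the limit set misses $\mathcal E$, then each complete solution in it has both limits in the other one of the sets $\{0\}$ and $\mathcal O$. By (b), the solution converges to that set. Next, $\phi_1$ is smooth and $D\phi_1(0)$ has an eigenvalue of modulus greater than one. A fixed point of such a map is unstable \cite[Theorem 5.1.5]{He}. By Step B we conclude that $\mathcal E=\mathcal O$. So $\mathcal O$ is stable, and it attracts all nearby solutions.

Finally, let the population be finite. By the center-stable manifold theorem \cite[Theorem III.7]{Sh}, all orbits of $\phi_1$ that stay in a small neighborhood of $0$ lie on a $C^1$ manifold of positive codimension. Since $\phi_n$ is a local diffeomorphism for every $n$, the initial data that converge to $0$ form a null set.
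\end{proof}

\begin{remark}\label{R-sharp}
Let $K<2$, $N=2$ and $\omega_{1,2}=\pm\Delta$ with $\Delta>K/2$; compare \cite{AEK}. On the invariant plane $z_1=\bar z_2=x+\mi y$, system \eqref{A-1} reads
\[
\dot x=(1-x^2-y^2)x-\Delta y,\qquad \dot y=(1-K-x^2-y^2)y+\Delta x .
\]
The origin is a source, the unit disc is forward invariant, and the angular velocity is at least $\Delta-K/2>0$. By the Poincar\'e--Bendixson theorem, a periodic orbit surrounds the origin. Along it $Z=x$ changes sign, so it is not a locked state.
\end{remark}

\section{Proof of Theorem \ref{T3}}\label{sec:5}
We consider finitely many groups of oscillators, with frequencies $\omega_j$ and weights $\kappa_j>0$:
\begin{equation}\label{E-1}
\dot z_j=(-1+\mi\omega_j-|z_j|^2)z_j+\sum_k\kappa_kz_k .
\end{equation}
This is \eqref{B-1} with total weight $\sum_j\kappa_j=G$. We call \eqref{E-1} \emph{bistable} if the origin is a hyperbolic sink and some locked state is a hyperbolic sink modulo phase shifts. We first construct a bistable system of total weight close to $2$, and then add weight.

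\subsection{Three groups with a double eigenvalue}
Put $w_j=(1-\mi\omega_j)^{-1}$ and $m_k=\sum_j\kappa_jw_j^k$. We use three groups, labelled $+$, $-$ and $0$, with $\omega_0=2$ and $\kappa_0=\varepsilon$. For $\varepsilon=0$, $\kappa_\pm=1$ and $\omega_\pm=\pm1$, we have
\[
m_1=1,\qquad m_2=0,\qquad m_3=-\tfrac12 .
\]
At this point the derivatives of $(m_1,m_2)$ with respect to $\kappa_\pm$ and $\omega_\pm$ are $\frac12(1\pm\mi,\pm\mi)$ and $\frac12(\mp1,\mp1-\mi)$. These four vectors are independent over $\bbr$. So for small $\varepsilon$ we can choose $\kappa_\pm$ and $\omega_\pm$, smoothly in $\varepsilon$, so that $m_1=1$ and $m_2=0$ still hold.

Put $\sigma_j=2|w_j|^2-1$, so that $\sigma_\pm=O(\varepsilon)$. From $w_j+\bar w_j=2|w_j|^2$ we get
\[
\tfrac12\sigma_j^2w_j=|w_j|^2w_j^2+\tfrac12\re w_j^2-w_j^2+\tfrac\mi2\im w_j .
\]
Multiplying by $\kappa_j$ and summing, we obtain
\begin{equation}\label{E-2}
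\sum_j\kappa_j|w_j|^2w_j^2=\frac\varepsilon4\,C+O(\varepsilon^2),\qquad C=C_1+\mi C_2:=2\sigma_0^2w_0=\frac{18}{125}(1+2\mi).
\end{equation}

The matrix $L$ satisfies $Lw=0$ and $Lw^2=-w$, where $w^2=(w_j^2)_j$. Its third eigenvalue $\lambda_3$ equals $-1+2\mi+O(\varepsilon)$, and has an eigenvector $e$ with $e_0=1$ and $e_\pm=O(\varepsilon)$. Moreover, $L$ is symmetric for the bilinear form $[x,y]=\sum_j\kappa_jx_jy_j$. Hence $[w,e]=[w^2,e]=0$. Write
\[
z=Aw-Bw^2+Ye,\qquad n_j=|z_j|^2z_j .
\]
Pairing \eqref{E-1} with $w$ and with $w^2$, we find
\begin{equation}\label{E-3}
m_3\dot B=[w,n],\qquad m_3\dot A=m_3B-[w^2,n]+m_4\dot B .
\end{equation}
Also, $\dot Y-\lambda_3Y$ is a linear function of $n$.

\subsection{A stable locked state}
On the set $A\neq0$ we rescale by
\[
A=\varepsilon^{1/2}a,\qquad B=\varepsilon^{3/2}a\beta,\qquad Y=\varepsilon^{3/2}ay,\qquad s=\tfrac12|a|^2,
\]
and we denote by a prime the derivative with respect to $\varepsilon t$. Then $z=\varepsilon^{1/2}a(w+\varepsilon d)$ with $d=-\beta w^2+ye$, and
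\[
n=\varepsilon^{3/2}|a|^2a\Big(|w|^2w+\varepsilon\big(2|w|^2d+w^2\bar d\big)+O(\varepsilon^2)\Big).
\]
Using \eqref{E-2} and $|w_\pm|^2=\frac12+O(\varepsilon)$, we obtain
\[
[w,n]=\varepsilon^{5/2}|a|^2a\Big(\frac C4+\frac\beta2-\frac{\bar\beta}4+O(\varepsilon)\Big),\qquad [w^2,n]=\varepsilon^{3/2}|a|^2a\Big(\frac{m_3}2+O(\varepsilon)\Big).
\]
By \eqref{E-3}, $a'=a(\beta-s+O(\varepsilon))$ and $(a\beta)'=-sa(C+2\beta-\bar\beta+O(\varepsilon))$. With $\beta=\beta_1+\mi\beta_2$, the system modulo phase shifts is therefore
\begin{equation}\label{E-4}
\begin{aligned}
s'&=2s(\beta_1-s)+O(\varepsilon),\\
\beta'&=-\beta^2-Cs-2\mi s\beta_2+O(\varepsilon),\\
\varepsilon y'&=(-1+2\mi)y+c_3s+O(\varepsilon).
\end{aligned}
\end{equation}
Here $c_3$ is a constant, and each remainder is $\varepsilon$ times a smooth function of $(s,\beta,y,\varepsilon)$.

For $\varepsilon=0$, the first two equations have an equilibrium with $s>0$, given by
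\[
\beta_1=s,\qquad \beta_2=-\frac{C_2}4,\qquad s^2+C_1s=\beta_2^2 .
\]
In the variables $(s,\beta_1,\beta_2)$, the Jacobian matrix there is
\[
\begin{pmatrix}-2s&2s&0\\-C_1&-2s&2\beta_2\\2\beta_2&-2\beta_2&-4s\end{pmatrix}.
\]
Its characteristic polynomial is
\[
\lambda^3+8s\lambda^2+(20s^2+2C_1s+4\beta_2^2)\lambda+16s^3+8C_1s^2 .
\]
Since $C_1>0$, the Routh--Hurwitz criterion shows that all roots have negative real part.

By the implicit function theorem, the equilibrium persists in \eqref{E-4} for small $\varepsilon>0$. Three of its eigenvalues converge to the roots above, and the other two are $\varepsilon^{-1}(-1\pm2\mi+o(1))$. It is thus a locked state which is a hyperbolic sink modulo phase shifts.

Fix such an $\varepsilon$ and add a small extra damping $\eta>0$. The locked state remains a sink. The eigenvalues of $L$ become $-\eta$, $-\eta$ and $\lambda_3-\eta$, so the origin becomes a sink too. After rescaling, we have bistable systems \eqref{E-1} whose total weight is arbitrarily close to $2$.

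\subsection{Completion of the proof}
Let $1<K<2$, so that $G>2$. Start from a bistable system of total weight less than $G$.

Consider a locked state in its rotating frame. The linearization there is $\dot v_j=-M_jv_j+\sum_k\kappa_kv_k$, where
\[
M_jv=\big(1-\mi(\omega_j-\Omega)+2|z_j|^2\big)v+z_j^2\bar v .
\]
We regard $M_j$ as a real $2\times2$ matrix. Its symmetric part is at least the identity, so $\|(\lambda+M_j)^{-1}\|\le(1+\re\lambda)^{-1}$ for $\re\lambda>-1$. The eigenvalues of the linearization in this half-plane, with multiplicities, are the zeros of
\[
\mathcal D(\lambda)=\det\Big(I-\sum_j\kappa_j(\lambda+M_j)^{-1}\Big).
\]
Phase invariance gives $\mathcal D(0)=0$. So bistability means two things: $D$ has no zero in the closed right half-plane, and for some locked state, $\mathcal D$ has no zero there except a simple one at $0$. These conditions depend only on the measure $\sum_j\kappa_j\delta_{\omega_j}$.

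Simplicity of the zero at $0$ implies that the corresponding zero of $F$ is nondegenerate. Indeed, a null vector of the Jacobian of $F$ would give a vector, not a real multiple of $\mi z$, which the linearization maps to a real multiple of $\mi z$.

Now add a group of weight $\kappa\le\frac12$ and frequency $\omega$, and let $\omega\to\infty$. The change in $F$ tends to zero in $C^1_{\rm loc}$, so the locked state persists. The changes in $D$ and $\mathcal D$ tend to zero locally uniformly in $\{\re\lambda>-1\}$. In the closed right half-plane, the new term of either sum has norm at most $\frac12$, while the old terms together have norm less than $\frac12$ outside a fixed disc. So no zeros appear outside that disc. By Hurwitz's theorem and the identity $\mathcal D(0)=0$, the enlarged system is bistable for large $\omega$.

After finitely many such steps, the total weight equals $G$. For large $N$, replace the weights by nearby numbers $GN_j/N$ with $\sum_jN_j=N$, and split group $j$ into $N_j$ identical oscillators. This gives a bistable population of size $N$. Bistability is an open condition on its frequency vector, which proves Theorem \ref{T3}. \qed

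\section{Concluding remarks}\label{sec:6}
We have shown that for even distributions and $K>2$, the single number $\Lambda$ decides the global dynamics of \eqref{A-1}, and that $2$ is the sharp threshold for the coexistence of stable death and locking. Two cases of Question \ref{Q} remain open.

\subsection{Distributions without symmetry}
For general $\mu$ and $K\ge2$, Theorem \ref{T2} excludes a locked state when death is linearly stable. It does not exclude other persistent motions. Our argument against them uses the mirror solution, which is available only when $\mu$ is symmetric.

\begin{conjecture}
Let $\mu$ be arbitrary and let $K>2$. Then every solution of \eqref{A-1} converges to $0$ or to the phase circle of a locked state.
\end{conjecture}

\subsection{Weaker coupling for the classical densities}
The populations in Theorem \ref{T3} form open sets, so they occur with positive probability when the frequencies are, for instance, independent Gaussians. They are not typical samples, however. For a fixed even unimodal density and $1<K\le2$, we do not know whether linearly stable death is globally attracting.

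\appendix
\section{Proof of Proposition \ref{P-jac}}\label{app}
Write $u=u_1+\mi u_2$ in \eqref{C-1}, and put
\[
\sigma=2u_1-1,\qquad E=1+2\Gamma u_1,\qquad k=1-\frac1E,\qquad \epsilon=\frac\Gamma{1+\Gamma}.
\]
From $u_1=(1+\Gamma)|u|^2$ we get
\begin{equation}\label{F-1}
\Gamma(1+\Gamma)=Ru_1,\qquad \re u^2=u_1(\sigma+\epsilon),\qquad u_2^2\le u_1-u_1^2\le\min\{\tfrac14,u_1\}.
\end{equation}
At a zero of $F$ we have $\av u=1/G$. Since $G\le2$, this gives
\begin{equation}\label{F-2}
\av\sigma\ge0,\qquad \av{u_2}=0 .
\end{equation}

\smallskip
\noindent$\bullet$ Step A (The Jacobian matrix). Differentiating \eqref{C-1}, we find
\[
du=-u^2(d\Gamma+\mi\,d\Omega),\qquad d\Gamma=\frac{2\Gamma}E\Big(\frac{dR}{2R}+u_2\,d\Omega\Big).
\]
Define real numbers $a_{ij}$ by $2R\,\partial_RF=G(a_{11}+\mi a_{21})$ and $\partial_\Omega F=G(a_{12}+\mi a_{22})$. Using \eqref{F-1}, \eqref{F-2} and $k=2\Gamma u_1/E$, we obtain
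\begin{align*}
a_{11}&=\av{k(\sigma+\epsilon)},& a_{12}&=-\av{u_2(\sigma/E-k\epsilon)},\\
a_{21}&=2\av{ku_2},& a_{22}&=\av{u_1(\sigma+\epsilon)+2ku_2^2}.
\end{align*}
We must show that $a_{12}a_{21}<a_{11}a_{22}$.

\smallskip
\noindent$\bullet$ Step B (A factorization). Define $\Gamma_0>0$ by $\Gamma_0(1+\Gamma_0)=R/2$, and put $k_0=\Gamma_0/(1+\Gamma_0)$. By \eqref{F-1},
\[
\Gamma-\Gamma_0=\sigma\,\frac{\Gamma_0(1+\Gamma_0)}{1+\Gamma+\Gamma_0}.
\]
Since $E-1-\Gamma_0=\sigma\Gamma+\Gamma-\Gamma_0$, it follows that
\[
k-k_0=\frac{\sigma p}E,\qquad p=p(\Gamma):=\frac\Gamma{1+\Gamma_0}+\frac{\Gamma_0}{1+\Gamma+\Gamma_0}.
\]
We have $p(0)=k_0$ and $0<p'<1/(1+\Gamma_0)$. Put $p_0=p(\Gamma_0)$. Then $p\ge k_0$, $k_0\le p_0<\frac32$ and $|p-p_0|\le k_0|\sigma|$. Therefore
\begin{equation}\label{F-3}
(p-p_0)^2\le p\,p_0\,\sigma^2 .
\end{equation}

\smallskip
\noindent$\bullet$ Step C (The estimate). By \eqref{F-2} and the identity $u_1\sigma=\frac12(\sigma^2+\sigma)$,
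\[
a_{11}\ge P_1:=\Big\langle\frac{p\sigma^2}E+k\epsilon\Big\rangle>0,\qquad a_{22}\ge P_2:=\Big\langle\frac{\sigma^2}2+\epsilon u_1\Big\rangle>0 .
\]
Also by \eqref{F-2}, $a_{21}=2\av{u_2\sigma p/E}$. Hence
\[
S:=\frac{a_{21}}2+p_0a_{12}=\Big\langle u_2\Big(\frac{(p-p_0)\sigma}E+p_0k\epsilon\Big)\Big\rangle .
\]
We apply the Cauchy--Schwarz inequality, then \eqref{F-3} with $E\ge1$, and finally \eqref{F-1} with $k\le1$:
\[
S^2\le P_1\Big\langle u_2^2\Big(\frac{(p-p_0)^2}{pE}+p_0^2k\epsilon\Big)\Big\rangle
\le p_0P_1\big\langle u_2^2(\sigma^2+p_0k\epsilon)\big\rangle\le\frac32\,p_0P_1P_2 .
\]
On the other hand, $S^2\ge2p_0a_{12}a_{21}$. Thus $a_{12}a_{21}\le\frac34P_1P_2<a_{11}a_{22}$. \qed

\end{document}
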